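\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Remark}{Remark}
\renewcommand{\qedsymbol}{\textbf{qed}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\LG}{\mathbf G}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\rb}{\overline{\R}_{\mathrm{Bohr}}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\Xd}{X_{\mathrm{diag}}}
\newcommand{\Xh}{X_{\mathrm{hom}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
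\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{On the Closure of the Homogeneous Connections in the\\
Configuration Space of Loop Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the closure of any finite-dimensional affine space of analytic
connections in the space $\Ab$ of generalized connections, for any compact
connected structure group. This gives, for every homogeneous cosmology, the
configuration space that embeds into loop quantum gravity. It is swept out by
compact abelian groups of dynamical phases. For the diagonal Bianchi models,
all its points are written down explicitly. We then classify the measures that
are invariant under the residual diffeomorphisms of Bianchi~I. The uniqueness
known from the isotropic case fails for the diagonal model, where the standard
representation extends to curved edges in infinitely many inequivalent ways.
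Without diagonality, every invariant measure is carried by flat abelian
connections.
\end{abstract}

\section{Introduction}

Loop quantum cosmology (LQC) is meant to describe the symmetric sector of loop
quantum gravity (LQG). In the programme of Bojowald and Kastrup \cite{BoKa},
this rests on extending the inclusion of the symmetric connections into all
connections to the quantum configuration spaces. Brunnemann and Fleischhack
\cite{BF} proved that there is no such extension for the Bohr compactifications
$\rb$ and $\rb^3$ used in LQC, because parallel transports along curved edges
are not almost periodic. As Fleischhack \cite{Fl} then showed, the space that
does embed is the closure $X$ of the symmetric connections in the
configuration space $\Ab$ of LQG. Thus one would like to know what $X$ is, and
whether it leads back to the Hilbert space of LQC.

For the flat isotropic model, both questions have been answered. There, $X$ is
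$\R\sqcup\rb$ \cite{Fl}; see also \cite{BrKo} for lines of connections. Curved
holonomies act on the standard Hilbert space \cite{En}, and invariance under
dilations selects exactly this representation \cite{EH,EHT}. To our knowledge,
$X$ has not been determined for any anisotropic model (cf.\ the introduction
of \cite{EHT}). In particular, the uniqueness theorems for Bianchi~I
\cite{AC,EHT} concern almost periodic functions only, although these are known
to miss non-abelian features of homogeneous connections \cite{Bo}.

The obstacle is the following. Parallel transport for a large connection is an
adiabatic evolution. In the isotropic case, its spectral gap is constant along
the edge. If several parameters grow at different rates, however, the
evolution runs through avoided crossings of arbitrary order, whose positions
and widths depend on the parameters. Such crossings have been analysed for
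particular systems in particular ranges of the parameters, see e.g.\
\cite{HW}. To find $X$, all of them have to be controlled at once.

We will do this for every affine family $A_c$, $c\in\R^d$, of analytic
connections with compact connected structure group. For each edge $\gamma$ and
each $\varepsilon>0$, the space $\R^d$ splits into finitely many tame pieces,
on each of which the parallel transport is $\varepsilon$-close to a product
\[
 R_k\,\e^{-\Theta_k(c)}R_{k-1}\cdots R_1\,\e^{-\Theta_1(c)}R_0 .
\]
Here, the $R_j$ are constant and the $\Theta_j$ are integrals of the
eigenvalues of $A_c(\dot\gamma)$. This is what replaces almost periodicity.
Asymptotically, these phases obey linear relations only, and we obtain a
parametrization of $X$ by compact abelian groups (Theorem~\ref{thm:X}). It
covers all Bianchi models, Kantowski--Sachs, and the isotropic models of any
curvature. For the anisotropic connections considered in \cite{BF}, we make
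it explicit (Theorem~\ref{thm:diag}).

The answer to the second question differs from the isotropic one. The standard
representation of diagonal Bianchi~I does extend to all analytic edges, but it
does so in infinitely many inequivalent ways, all of them covariant under the
residual diffeomorphisms (Theorem~\ref{thm:nonunique}). If diagonality is
dropped, invariance is so restrictive that all loops get trivial holonomy
(Theorem~\ref{thm:flat}).

\bigskip
We begin with the product formula. Its proof combines the interaction picture
with the uniform monotonicity of functions definable in an o-minimal
structure, a tool known from scalar oscillatory integrals \cite{BGZZ,CCMRS}.
An equidistribution argument in the spirit of \cite{Bos,PS} then yields $X$.
Afterwards we specialize to $SU(2)$, derive a uniform version of the adiabatic
theorem, and work out the diagonal models. The last two sections classify the
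invariant measures. The facts on definable functions that we need are
collected in an appendix.

\section{Preliminaries}

Let $M$ be an analytic manifold and $\LG\subseteq U(N)$ a compact connected
Lie group with Lie algebra $\mathfrak g$. Matrices carry the operator norm. An
\textbf{edge} is an embedded analytic curve $\gamma:[0,1]\to M$, analytic also
at the end points. The edges generate the path groupoid $\mathcal P$, and
$\Ab=\Hom(\mathcal P,\LG)$ is a compact Hausdorff space under pointwise
convergence. We consider a family
\[
 A_c=A^0+c_1A^1+\dots+c_dA^d,\qquad c\in\R^d,
\]
of analytic $\mathfrak g$-valued $1$-forms.\footnote{A non-trivial analytic
bundle can be trivialized along each edge. This changes the parallel
transports by constant factors only, so Sections \ref{sec:asym} and
\ref{sec:X} apply to it as well.} By Wang's theorem \cite{Wa}, the invariant
connections of any homogeneous model form such a family. The parallel
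transport along $\gamma$ is $h_\gamma(c)=g(1)$, where
\begin{equation}\label{eq:ode}
 \dot g=-H(c,t)\,g,\qquad g(0)=1,\qquad H(c,t):=A_c(\dot\gamma(t)).
\end{equation}
We denote by $X$ the closure of $\{A_c\mid c\in\R^d\}$ in $\Ab$. Equivalently,
$X$ is the spectrum of the $C^*$-algebra generated by the matrix elements of
all $h_\gamma$ \cite{Fl}.

The words \textbf{subanalytic} and \textbf{definable} are explained in
Appendix~\ref{app}, as are the facts (T1)--(T4). A \textbf{type} is an
ultrafilter in the Boolean algebra of definable subsets of $\R^d$. For
instance, each point and each definable curve running to infinity gives a
type. The types form a compact Hausdorff space $\mathcal S$, with basic open
sets $\{p\mid D\in p\}$. Along a type $p$, every definable real function has a
limit in $[-\infty,\infty]$.

\section{Asymptotics of Parallel Transports}\label{sec:asym}

We may assume that a maximal torus of $\LG$ consists of diagonal matrices. Fix
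a closed Weyl chamber in its Lie algebra. For each edge we can write
\[
 H(c,t)=F(c,t)\,\Lambda(c,t)\,F(c,t)^{-1}
\]
with $F\in\LG$ and a unique $\Lambda$ in that chamber. The function $\Lambda$
is continuous. As $H$ is subanalytic and $\LG$ is real algebraic, (T1) shows
that $\Lambda$ is subanalytic and that $F$ can be chosen so. In general, $F$
is not continuous.

\begin{Definition}
A \textbf{dynamical phase} is a function
\[
 \Theta(c)=\int_{a(c)}^{b(c)}\Lambda(c,t)\,\dd t
 =\I\diag\bigl(\theta_1(c),\dots,\theta_N(c)\bigr)
\]
with subanalytic $a,b:\R^d\to[0,1]$. The real vector space spanned by the
$\theta_j$, for all edges and all $a,b$, is denoted by $V$.
\end{Definition}

By (T4), the elements of $V$ are definable. To split them off from
$h_\gamma$, we use that propagators are continuous under weak convergence of
bounded generators.

\begin{Lemma}\label{lem:weak}
Let $B(c,\cdot)$ be measurable $\mathfrak g$-valued functions on a bounded
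open interval $I$, bounded uniformly in $c$. Assume that $\int_JB(c,s)\,\dd s$
converges along the type $p$ for each compact interval $J\subset I$. Then the
propagator of $\psi'=B\psi$ across $I$ converges along $p$.
\end{Lemma}
\begin{proof}
By boundedness, the assumption extends to all subintervals of $I$. Cut $I$
into $m$ equal parts $J_1,\dots,J_m$. Uniformly in $c$, the propagator across
$J_i$ is $1+\int_{J_i}B+O(m^{-2})$. Hence the full propagator differs by
$O(1/m)$ from an ordered product that converges along $p$. Now let
$m\to\infty$.
\end{proof}

\begin{Theorem}\label{thm:asym}
For each edge $\gamma$ there is an integer $k$ with the following property.
For every type $p$ there are $R_0,\dots,R_k\in\LG$ and subanalytic functions
$0=t_0(c)\le\dots\le t_k(c)=1$, such that
\begin{equation}\label{eq:product}
 h_\gamma(c)-R_k\,\e^{-\Theta_k(c)}R_{k-1}\cdots R_1\,\e^{-\Theta_1(c)}R_0
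 \longrightarrow0
\end{equation}
along $p$, where $\Theta_j(c)=\int_{t_{j-1}(c)}^{t_j(c)}\Lambda(c,t)\,\dd t$.
\end{Theorem}
\begin{proof}\leavevmode
\begin{itemize}
\item
Apply (T2) to the $2N^2$ real coordinates $F_\nu$ of $F$. It suffices to find
such a product for the propagator between two consecutive break points
$a(c)\le b(c)$. If $\{a=b\}\in p$, there is nothing to prove. Otherwise we
work on the subanalytic set $\{a<b\}$; outside it, all intermediate times are
set equal to $a$. On $(a,b)$, the $F_\nu$ are $C^2$ and monotone. The
one-sided limits $F(c,a+)$ and $F(c,b-)$ are bounded and definable, so they
converge along $p$.

\item
We pass to a parameter in which $F$ moves with bounded speed. Put
\[
 \sigma(t):=\frac{t-a}{b-a}+\sum_\nu|F_\nu(t)-F_\nu(a+)|,
 \qquad s:=\frac{\sigma(t)}{\sigma(b-)}.
\]
Then $t\mapsto s$ is a $C^2$ diffeomorphism of $(a,b)$ onto $(0,1)$,
subanalytic in $(c,t)$. Moreover, $|\dot F_\nu|\le\dot\sigma$ and
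$\sigma(b-)\le1+4N^2$. With primes denoting $s$-derivatives,
$B:=-F^{-1}F'$ is therefore bounded uniformly in $c$. For $\psi:=F^{-1}g$,
equation \eqref{eq:ode} becomes
\[
 \psi'=(-\Theta'+B)\psi,\qquad
 \Theta(s):=\int_a^{t(s)}\Lambda\,\dd t=\I\diag(\theta_1,\dots,\theta_N).
\]
The function $\Theta$ is definable in $(c,s)$ by (T4).

\item
Apply (T2) to the functions $|\theta_i'-\theta_j'|$. The break points have
limits along $p$. Between two consecutive limits,
$s\mapsto\lim_p|\theta_i'-\theta_j'|\in[0,\infty]$ is monotone, so it changes
at most once between finite and infinite values. Cut $(0,1)$ at all these
limits and all these changes. The resulting open intervals do not depend on
$c$, and their number is bounded independently of $p$. Let $I=(s_-,s_+)$ be
one of them, and let $J\subset I$ be a compact interval. On some member of
$p$, the function $|\theta_i'-\theta_j'|$ is monotone on $J$. Hence, along
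$p$,
\begin{equation}\label{eq:alt}
 \text{either}\quad\sup_J|\theta_i'-\theta_j'|\ \text{ stays bounded}
 \qquad\text{or}\quad\inf_J|\theta_i'-\theta_j'|\to\infty .
\end{equation}

\item
Let $s_0$ be the midpoint of $I$. The propagator of $\psi$ across $I$ equals
\begin{equation}\label{eq:inter}
 \e^{-(\Theta(s_+)-\Theta(s_0))}\;W(c)\;\e^{-(\Theta(s_0)-\Theta(s_-))},
\end{equation}
where $W$ is the propagator for the bounded generator
$\e^{\Theta(s)-\Theta(s_0)}B(s)\,\e^{-(\Theta(s)-\Theta(s_0))}$. Its entries
are $\e^{\I\theta}B_{ij}$ with $\theta'=\theta_i'-\theta_j'$ and
$\theta(s_0)=0$. We show that $\int_J\e^{\I\theta}B_{ij}$ converges along $p$.
For this, we may assume $s_0\in J$.

In the first case of \eqref{eq:alt}, $\theta$ is bounded on $J$, uniformly on
some member of $p$. There the integrand is bounded and definable, so its
variation is uniformly bounded by (T3). Consequently, its Riemann sums
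approximate the integral uniformly in $c$, and each of them converges along
$p$. In the second case, partial integration and (T3) give
\[
 \Bigl|\int_J\e^{\I\theta}B_{ij}\,\dd s\Bigr|
 \le2\sup_J\Bigl|\frac{B_{ij}}{\theta'}\Bigr|+\Var_J\frac{B_{ij}}{\theta'}
 \le C\sup_J\Bigl|\frac{B_{ij}}{\theta'}\Bigr|\longrightarrow0 .
\]

\item
By Lemma~\ref{lem:weak}, $W(c)$ converges to an element of $\LG$. The two
exponents in \eqref{eq:inter} are dynamical phases, as $t(s_\pm)$ and $t(s_0)$
are subanalytic in $c$. Multiplying the expressions \eqref{eq:inter} and
inserting $F(c,b-)$ and $F(c,a+)^{-1}$, we get \eqref{eq:product}.\qedhere
\end{itemize}
\end{proof}

For each type, the difference in \eqref{eq:product} is small on one of its
members. By compactness of $\mathcal S$, finitely many of these sets cover
$\R^d$. This gives

\begin{Corollary}
For each edge $\gamma$ and each $\varepsilon>0$ there is a finite partition of
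$\R^d$ into definable sets, on each of which $h_\gamma$ is uniformly
$\varepsilon$-close to a product as in \eqref{eq:product}. The number of
factors does not depend on $\varepsilon$.
\end{Corollary}

\section{Configuration Spaces of Homogeneous Models}\label{sec:X}

It remains to find out which values the phases can take simultaneously. We
treat this for general filters, since we need it twice.

Let $U$ be a real vector space of definable functions on $\R^d$, and let
$\widehat U$ be the compact group of all characters of the discrete group
$(U,+)$. Each $c$ defines a character $\chi_c(\ell):=\e^{\I\ell(c)}$. Let
$\cF$ be a filter on $\R^d$ with a base of definable sets, and let $U_\cF$
consist of the elements of $U$ having a finite limit along $\cF$. We set
\begin{equation}\label{eq:K}
 \cK_\cF:=\bigl\{\chi\in\widehat U\bigm|
 \chi(\ell)=\e^{\I\lim_\cF\ell}\ \text{ for all }\ell\in U_\cF\bigr\}.
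\end{equation}
This is a coset of the dual group of $U/U_\cF$, i.e., of a product of
$\dim U/U_\cF$ copies of $\rb$. The following lemma is a variant of results by
Boshernitzan \cite{Bos} and by Peterzil and Starchenko \cite{PS}.

\begin{Lemma}\label{lem:equi}
Assume that
\begin{equation}\label{eq:star}
 \begin{gathered}
 \text{for any finitely many }\ell_1,\dots,\ell_m\in U\setminus U_\cF,\\
 \text{the function }\min\nolimits_j|\ell_j|
 \text{ is unbounded on each member of }\cF .
 \end{gathered}
\end{equation}
Then $\cK_\cF$ is the set of cluster points of $\chi_c$ along $\cF$.
\end{Lemma}
\begin{proof}
Clearly, cluster points lie in $\cK_\cF$. Conversely, let $\chi\in\cK_\cF$, a
definable $D\in\cF$ and a finitely generated subgroup $\Gamma\subseteq U$ be
given. We have to find $c\in D$, such that $\chi_c$ is close to $\chi$ on a
set of generators. As $\Gamma/(\Gamma\cap U_\cF)$ is torsion-free, we have
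$\Gamma=(\Gamma\cap U_\cF)\oplus\Z\ell_1\oplus\dots\oplus\Z\ell_m$. The first
summand is taken care of by shrinking $D$.

Let $O$ be a neighbourhood of $(\chi(\ell_j))_j$ in the $m$-torus. Choose a
real trigonometric polynomial $Q$ that has positive mean and is negative
outside $O$. For each of its finitely many frequencies $\nu\ne0$, the function
$\nu\cdot\ell=\sum\nu_j\ell_j$ is not in $U_\cF$. By \eqref{eq:star} and (T1),
there is a definable curve $c(r)\in D$, $r>0$, with $|\nu\cdot\ell(c(r))|>r$
for all these $\nu$. By (T2), for $r$ beyond some $r_0$, the function
$\varphi_\nu(r):=\nu\cdot\ell(c(r))$ is $C^1$ with monotone derivative. Since
$|\varphi_\nu(r)|>r$, we may assume $|\varphi_\nu'|\ge\frac12$ there. Partial
integration shows that $\int_{r_0}^T\e^{\I\varphi_\nu}\dd r$ is bounded in
$T$. Thus the average of $Q\bigl((\chi_{c(r)}(\ell_j))_j\bigr)$ over $[r_0,T]$
tends to the mean of $Q$, and $(\chi_{c(r)}(\ell_j))_j\in O$ for some $r$.
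\end{proof}

For $U=V$ and a type $p$, condition \eqref{eq:star} is automatic, because
$|\ell|\to\infty$ for each $\ell\notin V_p$. For a dynamical phase $\Theta$,
we write $\chi(\Theta):=\diag(\chi(\theta_1),\dots,\chi(\theta_N))$.

\begin{Theorem}\label{thm:X}
The set $\widetilde X:=\{(p,\chi)\in\mathcal S\times\widehat V\mid
\chi\in\cK_p\}$ is compact. For each of its points, the formula
\[
 A_{p,\chi}(\gamma):=R_k\,\chi(\Theta_k)^{-1}R_{k-1}\cdots
 R_1\,\chi(\Theta_1)^{-1}R_0,
\]
with $R_j$ and $\Theta_j$ from Theorem~\ref{thm:asym}, defines a generalized
connection, independently of the choices made. The map
$(p,\chi)\mapsto A_{p,\chi}$ is continuous, and its image is $X$.
\end{Theorem}
\begin{proof}
Let $p_c$ be the type of the point $c$. By Lemma~\ref{lem:equi},
$\widetilde X$ is the closure of the set of all $(p_c,\chi_c)$. By
Theorem~\ref{thm:asym}, $h_\gamma(c)\to A_{p,\chi}(\gamma)$ for every edge
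whenever $(p_c,\chi_c)\to(p,\chi)$. So $(p_c,\chi_c)\mapsto A_c$ has a limit
in the compact Hausdorff space $\Ab$ at each point of $\widetilde X$, and
therefore extends continuously. The image of the extension is compact and
contains the $A_c$ as a dense subset.
\end{proof}

\begin{Remark}
The map is in general not injective. Being a continuous surjection of compact
Hausdorff spaces, it gives $X$ the quotient topology.
\end{Remark}

\section{An Adiabatic Estimate for $SU(2)$}

For the rest of the paper, $\LG=SU(2)$, regarded as the unit quaternions. The
matrices $\tau_j=-\I\sigma_j$ form an orthonormal basis of $\mathfrak{su}(2)$.
For a unit vector $n\in\mathfrak{su}(2)$, we write
\[
 [\e^{\I\theta}]_n:=\e^{\theta n}=\cos\theta+n\sin\theta .
\]
In a Bianchi model, $M$ is a three-dimensional Lie group with Maurer--Cartan
form $\vartheta$. The homogeneous connections are $A_\phi=\phi\circ\vartheta$
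with linear $\phi:\R^3\to\mathfrak{su}(2)$. An edge enters \eqref{eq:ode} only
through $u=\vartheta(\dot\gamma)$, and every analytic $u$ without zeros comes
from a finite product of edges. Hence the algebra of parallel transports, and
with it the space $X$, is the same for all Bianchi types. We may therefore
take $M=\R^3$ and $H=\phi\dot\gamma$.

On an interval $[a,b]$ where $H\ne0$, let $n:=H/|H|$ and
$L[a,b]:=\int_a^b|H|\,\dd t$. Let $h[a,b]$ be the propagator of
\eqref{eq:ode}, and $P[a,b]$ that of $\dot P=\frac12n\dot n\,P$. We call $P$
the \textbf{geometric transport} along $n$; it contains the Berry phase
\cite{Be}. From $n^2=-1$ and $n\dot n=-\dot nn$, we get
\begin{equation}\label{eq:P}
 P[a,b]\,n(a)=n(b)\,P[a,b],\qquad \|P[a,b]-1\|\le\tfrac12\Var_{[a,b]}n .
\end{equation}
Finally, we remove the dynamical phase by setting
\[
 R[a,b]:=\e^{L[a,b]\,n(b)}\,h[a,b].
\]
For this definition, only $H(b)\ne0$ is needed. Kato's partial integration
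\cite{Ka}, combined with (T3), gives

\begin{Lemma}\label{lem:adia}
For each edge there is a constant $C$, such that
\[
 \|R[a,b]-P[a,b]\|\le
 \min\Bigl\{\tfrac12\Var_{[a,b]}n,\ C\sup_{[a,b]}\frac{|\dot n|}{|H|}\Bigr\}
\]
for all $\phi$ and all intervals $[a,b]$ on which $H\ne0$.
\end{Lemma}
\begin{proof}
Let $g(t):=h[a,t]$ and
$U(t):=\e^{-L[a,t]n(t)}P[a,t]=P[a,t]\,\e^{-L[a,t]n(a)}$. We have to estimate
$g(b)^{-1}U(b)-1$. From $\dot U=(-H+\frac12n\dot n)U$, we get
$\frac{\dd}{\dd t}(g^{-1}U)=\frac12g^{-1}n\dot nU$ and thus the first bound.
For $Q:=\dot n/(4|H|)$ we have $[H,Q]=\frac12n\dot n$, whence
\[
 \frac{\dd}{\dd t}(g^{-1}U)=\frac{\dd}{\dd t}(g^{-1}QU)
 -g^{-1}\bigl(\dot Q+\tfrac12Qn\dot n\bigr)U .
\]
The error is therefore at most $2\sup|Q|+\Var Q+\frac12\sup|Q|\Var n$. Both
$n$ and $Q$ are definable in $(\phi,t)$, so (T3) applies.
\end{proof}

\section{Special Case: Diagonal Bianchi Models}

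We now consider
\[
 A_c=c_1\tau_1\,\dd x+c_2\tau_2\,\dd y+c_3\tau_3\,\dd z
\]
and denote the closure by $\Xd$. Since $c\mapsto A_c$ is continuous, we may
restrict ourselves to $c\in(\R\setminus\{0\})^3$. We will see that the types
can be replaced by finitely many real parameters, and the phases by lengths of
edges.

\begin{Definition}
A \textbf{regime} of rank $r\in\{0,1,2,3\}$ is a tuple
$\xi=(\sigma,x_0,w_1,\dots,w_r)$ of signs $\sigma\in\{\pm1\}^3$, orthonormal
vectors $w_j\in\R^3$ and a vector $x_0\in\R^3$ orthogonal to them. Write
\[
 (\log|c_1|,\log|c_2|,\log|c_3|)=x+\rho_1w_1+\dots+\rho_rw_r
\]
with $x$ orthogonal to the $w_j$. Then $c\to\xi$ means
\[
 \sgn c_i=\sigma_i,\qquad x\to x_0,\qquad\rho_j\to+\infty,\qquad
 \rho_{j+1}/\rho_j\to0 .
\]
\end{Definition}

This describes a filter with a base of definable sets, again denoted by $\xi$.
Every net has a subnet tending to a regime. Indeed, either the vector of
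logarithms has a convergent subnet, or we take a limit direction at infinity
as $w_1$, project to $w_1^\perp$ and repeat. As $c\to\xi$, each monomial
$|c|^\alpha=\prod|c_i|^{\alpha_i}$, $\alpha\in\R^3$, converges. It tends to
$\infty$ or $0$ according to the sign of the first non-zero $\alpha\cdot w_j$,
and to $\e^{\alpha\cdot x_0}$ if there is none. These limits and the signs
determine $\xi$. With the topology they induce, the set $\Xi$ of regimes is
thus a compactification of $(\R\setminus\{0\})^3$, in which $c\to\xi$ has the
meaning above.

We call an edge \textbf{elementary} iff each component $u_i$ of $\dot\gamma$
either vanishes identically or has no zeros in $(0,1]$. In the latter case,
$i$ is called \textbf{active}, and $u_i=t^{k_i}v_i(t)$ with $v_i$ analytic and
without zeros on $[0,1]$. Every edge is a finite product of elementary edges
and their inverses. Let $\cL$ be the real vector space spanned by the lengths
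\[
 L_\gamma(c):=\int_0^1\sqrt{c_1^2u_1^2+c_2^2u_2^2+c_3^2u_3^2}\;\dd t
\]
of the elementary edges. From now on, $\cL_\xi$ and $\cK_\xi$ refer to
\eqref{eq:K} with $U=\cL$.

\subsection*{Scales}

Fix a regime $\xi$ and an elementary edge. All indices $i,j$ of components are
understood to be active. A \textbf{scale} is a function
$\e^{\alpha\cdot\rho}$ with $\alpha\in\R^r$. It is \textbf{small} iff it tends
to $0$ as $c\to\xi$. The quotient of two different scales tends to $0$ or
$\infty$, so the scales are totally ordered. We have $|c_i|=\e^{x_i}m_i$ with
scales $m_i$.

Two components of $H$ are of comparable size near the time
$(m_i/m_j)^{1/(k_j-k_i)}$, provided $k_i\ne k_j$. Let $t_1,\dots,t_{q-1}$ be
the different small scales of this form, in increasing order, and put $t_0:=0$
and $t_q:=1$. For a large constant $K$ and $c$ near $\xi$, the interval
$[0,1]$ is the union of the \textbf{windows} $[t_l/K,Kt_l]\cap[0,1]$ and the
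\textbf{gaps} $[Kt_{l-1},t_l/K]$, where $l=1,\dots,q$.

\begin{Lemma}\label{lem:scales}
There is a finite tuple $z$ of small scales, such that
\begin{align}
 H(t_ls)&=m\,\Phi_l(x,z,s)&&\text{on the $l$-th window,}\label{eq:win}\\
 H(t)&=m'\,t^k\,\Psi_l(x,z,t_{l-1}/t,\,t/t_l)&&\text{on the $l$-th gap.}
 \label{eq:gap}
\end{align}
Here, the scales $m,m'$ and the integer $k\ge0$ depend on $l$. The function
$\Phi_l$ is analytic and non-zero near $(x_0,0,s)$ for all $s>0$ (with $s\le1$
if $l=q$), and $\Psi_l$ is analytic and non-zero near $(x_0,0,0,0)$.
\end{Lemma}
\begin{proof}
We have $H(t)=\sum_i\sigma_i\e^{x_i}m_it^{k_i}v_i(t)\tau_i$. For
\eqref{eq:win}, factor out the largest of the scales $m_it_l^{k_i}$. For
\eqref{eq:gap} with $l>1$, choose $i$ such that $m_it^{k_i}$ is maximal at
$t=\sqrt{t_{l-1}t_l}$. No two of these functions cross between $t_{l-1}$ and
$t_l$, so it is maximal at $t_{l-1}$ and $t_l$ as well. For $l=1$, choose
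$k_i$ minimal and, subject to this, $m_i$ maximal; then $m_it^{k_i}$ is
maximal at $t_1$. In both cases, $m_jt^{k_j}/(m_it^{k_i})$ is a bounded scale
times a non-negative power of $t/t_l$ or of $t_{l-1}/t$. Now factor out
$m_it^{k_i}$ and write $v_j(t)=v_j(t_l\cdot t/t_l)$.
\end{proof}

\subsection*{Amplitudes}

As the quotients $c_i/c_j$ converge in $[-\infty,\infty]$, the final direction
$n(1)$ has a limit $n_\gamma(\xi)$. If the active $c_i$ stay bounded, then
they converge, and so do $h_\gamma$, $L_\gamma$ and $R[0,1]$. Otherwise,
\[
 t_*:=\min_i|c_i|^{-1/(k_i+1)}\longrightarrow0 .
\]
The evolution becomes adiabatic beyond $t_*$. Before, it is governed by the
polynomial field
\[
 H_\infty(s):=\lim_{c\to\xi}t_*H(t_*s)
 =\sum_i\Bigl(\lim_{c\to\xi}c_it_*^{k_i+1}\Bigr)v_i(0)\,s^{k_i}\tau_i .
\]
The limits exist, because $t_*$ is a minimum of monomials. The largest of them
has modulus $1$, so $H_\infty(s)\ne0$ for $s>0$. Let $P_\infty$ and $R_\infty$
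be formed from $H_\infty$ as in the previous section. Moreover, let $\Pi_l$ be
the geometric transport along the direction of $\Phi_l(x_0,0,s)$, with $s$
running from $\lim t_*/t_l$ to $\infty$ (to $1$ if $l=q$). This curve has
finite length by (T3). If the range is empty, $\Pi_l=1$.

\begin{Proposition}\label{prop:ampl}
The limit $R_\gamma(\xi):=\lim_{c\to\xi}R[0,1]$ always exists. If some active
$c_i$ is unbounded, then
\begin{equation}\label{eq:ampl}
 R_\gamma(\xi)=\Pi_q\cdots\Pi_1\,
 \lim_{K\to\infty}P_\infty[1,K]^{-1}R_\infty[0,K].
\end{equation}
\end{Proposition}
\begin{proof}
Only the unbounded case is left.
\begin{itemize}
\item
From $|\dot u_i|\le C|u_i|/t$, we get $|\dot n|\le C/t$. The definition of
$t_*$ gives $t|H(t)|\ge C^{-1}t/t_*$ for $t\ge t_*$. So Lemma~\ref{lem:adia}
yields $R[Kt_*,1]=P[Kt_*,1]+O(1/K)$, uniformly in $c$. By \eqref{eq:P}, this
implies $R[0,1]=P[Kt_*,1]\,R[0,Kt_*]+O(1/K)$, i.e.,
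\[
 P[t_*,1]^{-1}R[0,1]=P[t_*,Kt_*]^{-1}R[0,Kt_*]+O(1/K).
\]
For fixed $K$, we have $t_*H(t_*s)\to H_\infty(s)$ in $C^1[0,K]$. Thus the
first term on the right tends to $P_\infty[1,K]^{-1}R_\infty[0,K]$. Every
cluster point of the left-hand side is within $O(1/K)$ of this matrix, for all
$K$. Hence both the limit in \eqref{eq:ampl} and that of the left-hand side
exist, and they coincide.
\item
By \eqref{eq:gap}, the variation of $n$ on each gap is $O(1/K)$. So the gaps
contribute factors $1+O(1/K)$ to $P[t_*,1]$. On the $l$-th window, $n(t_ls)$
converges in $C^1$ to the direction of $\Phi_l(x_0,0,s)$ by \eqref{eq:win}.
Letting first $c\to\xi$ and then $K\to\infty$, we obtain
$P[t_*,1]\to\Pi_q\cdots\Pi_1$.\qedhere
\end{itemize}
\end{proof}

\subsection*{Phases}

\begin{Proposition}\label{prop:phases}
Condition \eqref{eq:star} holds for $\cL$ and every regime $\xi$.
\end{Proposition}
\begin{proof}
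Let $\mathcal M$ consist of the functions $m\,\Phi(x,z)$, where $m$ is a
scale, $z$ a finite tuple of small scales and $\Phi$ real analytic at
$(x_0,0)$. This is a vector space, as the larger of two scales can be factored
out.
\begin{itemize}
\item
We claim that, near $\xi$, each $\ell\in\cL$ has the form
\begin{equation}\label{eq:exp}
 \ell=f_0+\rho_1f_1+\dots+\rho_rf_r,\qquad f_j\in\mathcal M .
\end{equation}
It suffices to consider $\ell=L_\gamma$. By \eqref{eq:win}, each window
contributes an element of $\mathcal M$. On a gap, we expand
\[
 |H|=m'\,t^k\sum_{a,b\ge0}\psi_{ab}(x,z)\,(t_{l-1}/t)^a(t/t_l)^b .
\]
Fix $K$ so large that $|\psi_{ab}|\le C(K/2)^{a+b}$ on a complex neighbourhood
of $(x_0,0)$, put $\zeta:=t_{l-1}/t_l$, and integrate term by term. Up to the
factor $m'\psi_{ab}$, a term with $a-b\ne k+1$ gives
\[
 \frac{(t_l/K)^{k+1}(K\zeta)^aK^{-b}-(Kt_{l-1})^{k+1}K^{-a}(K\zeta)^b}
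 {k+1-a+b}\,,
\]
and a term with $a-b=k+1$ gives $-t_{l-1}^{k+1}\zeta^b\log(K^2\zeta)$. For
$l=1$, only terms with $a=0$ occur. The resulting power series in $\zeta$
converge for $|\zeta|\le K^{-2}$, and $\log\zeta$ is linear in $\rho$. This
proves the claim.

\item
Each non-zero $f\in\mathcal M$ has a leading term. To see this, expand $f$ in
the powers $z^\nu$, and recall that any set of multi-indices has only finitely
many minimal elements (Dickson's lemma). Increasing $\nu$ strictly decreases
the scale $z^\nu$. So only finitely many terms belong to the same scale, and
after collecting them there is a largest scale $\e^{\alpha\cdot\rho}$ whose
coefficient $a(x)$ does not vanish identically. By the same lemma, the sum of
all terms of smaller scale is bounded by a constant times finitely many of
these scales. Thus $f=\e^{\alpha\cdot\rho}(a(x)+o(1))$, uniformly for $x$ near
$x_0$. With $\rho_0:=1$, and omitting vanishing $f_j$, we get from
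\eqref{eq:exp}
\[
 \ell=\sum_j\rho_j\,\e^{\alpha_j\cdot\rho}\bigl(a_j(x)+o(1)\bigr).
\]

\item
Now let $\rho_r\to\infty$ and $\rho_j=\exp(\rho_{j+1}^2)$ for $1\le j<r$.
Along this curve,
\[
 \rho_1\gg\log\rho_1\gg\rho_2\gg\dots\gg\rho_r\gg\log\rho_r\gg1,
\]
so one of the functions $\rho_j\e^{\alpha_j\cdot\rho}$ dominates all others.
Suppose that it stays bounded. Then for each $j$, either $j=0$ and
$\alpha_0=0$, or the first non-zero entry of $\alpha_j$ is negative and, if
$j\ge1$, has index at most $j$. In both cases, the corresponding term
converges for $c\to\xi$, and not only along the curve. Hence
$\ell\in\cL_\xi$.

For $\ell\notin\cL_\xi$, therefore, $|\ell|\to\infty$ along the curve for each
fixed $x$ near $x_0$ that lies outside the zero set of a non-trivial analytic
function. Finitely many such zero sets can be avoided arbitrarily close to
$x_0$.\qedhere
\end{itemize}
\end{proof}

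\begin{Theorem}\label{thm:diag}
A generalized connection belongs to $\Xd$ iff there are a regime $\xi$ and a
character $\chi\in\cK_\xi$, such that it is given on all elementary edges by
\[
 A_{\xi,\chi}(\gamma)=[\chi(L_\gamma)]_{n_\gamma(\xi)}^{-1}\;R_\gamma(\xi).
\]
Every such pair defines a generalized connection. The pairs form a compact set
$Y\subseteq\Xi\times\widehat\cL$, and the map $Y\to\Xd$ is a quotient map that
is injective on each $\cK_\xi$.
\end{Theorem}
\begin{proof}
By Proposition~\ref{prop:phases} and Lemma~\ref{lem:equi}, $Y$ is the closure
of the set of all $(c,\chi_c)$. We have
$h_\gamma(c)=[\chi_c(L_\gamma)]_{n(1)}^{-1}R[0,1]$, so
Proposition~\ref{prop:ampl} allows us to argue as for Theorem~\ref{thm:X}. For
fixed $\xi$, the connection determines all $\chi(L_\gamma)$. Since
$L_{\lambda\gamma}=\lambda L_\gamma$ for $\lambda>0$, these lengths generate
$\cL$ as a group.
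\end{proof}

Regimes of rank $0$ give classical connections. Let us look at two further
cases.

\subsubsection*{Case 1: \ $r=1$ and $w_1=(1,1,1)/\sqrt3$}

Here, $c$ tends to infinity in a direction with three non-zero entries, and
$R_\gamma(\xi)$ is the geometric transport for that direction. Any
$\ell\in\cL_\xi$ is homogeneous of degree one and bounded on an open cone, so
it vanishes there. As it is analytic on each octant and even in each $c_i$, it
is zero. Thus $\cK_\xi=\widehat\cL$. The lengths
$\sqrt{c_1^2+\lambda^2c_2^2}$, $\lambda>0$, have different branch points and
are linearly independent. Over each such direction, including the isotropic
one, there is therefore a continuum of independent phases.

\subsubsection*{Case 2: \ $r=3$ and $(w_1,w_2,w_3)$ the standard basis}

Let $i$ be the first active index, $b:=\sum_{j>i}|c_j|$ and
$\delta:=1/(k_i+1)$. For positive $y,y'$, we have
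$\sqrt{y^2+y'^2}-y\le y'^{1+\delta}y^{-\delta}$. Hence
\[
 0\le L_\gamma(c)-|c_i|\int_0^1|u_i|\,\dd t
 \le C\,b^{1+\delta}|c_i|^{-\delta}\longrightarrow0 .
\]
So $|c_1|,|c_2|,|c_3|$ form a basis of $\cL/\cL_\xi$, and $\cK_\xi$ is a copy
of the standard configuration space $\rb^3$. This space does occur in $\Ab$,
but as a fibre at infinity.

\section{Invariant Measures: Diagonal Case}

The residual diffeomorphisms of diagonal Bianchi~I are the dilations
$\lambda\in\R_+^3$ \cite{EHT}. They act by $(\lambda A)(\gamma)=
A(\lambda\gamma)$, i.e., by $c_i\mapsto\lambda_ic_i$ on classical connections.
This action extends to $\Xi$, $\cL$ and $Y$. The exponentiated fluxes act by
translations of $c$. All measures below are Radon probability measures.

A regime $\xi$ of rank $3$ is fixed by all dilations. Since
$\ell(2c)=2\ell(c)$, every $\ell\in\cL_\xi$ then has limit $0$, and $\cK_\xi$
is the annihilator of $\cL_\xi$. Let
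$\mathcal Z\subseteq\Xi\times\{0,1\}^\cL$ be the set of pairs $(\xi,W)$, where
$\xi$ has rank $3$ and $W$ is a linear subspace with
$\cL_\xi\subseteq W\subseteq\cL$. Let $\mu_{\xi,W}$ be the image of the Haar
measure of the annihilator of $W$ under $\chi\mapsto A_{\xi,\chi}$.

\begin{Theorem}\label{thm:measdiag}
The dilation-invariant measures on $\Xd$ are exactly the mixtures
$\int\mu_{\xi,W}\,\dd\nu(\xi,W)$ with $\nu$ a dilation-invariant measure on
$\mathcal Z$.
\end{Theorem}
\begin{proof}
The functions $f(\xi)\chi(\ell)$ with $f\in C(\Xi)$ and $\ell\in\cL$ span a
dense subspace of $C(Y)$. The Haar measure belonging to $(\xi,W)$ gives them
the value $f(\xi)\mathbf 1_W(\ell)$, which is continuous on $\mathcal Z$. So
the mixtures are well defined and invariant.

Conversely, an invariant measure on $\Xd$ lifts to an invariant measure $\mu$
on $Y$ by the Markov--Kakutani theorem. The distribution of a non-constant
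monomial is scale invariant, hence carried by $\{0,\infty\}$. Thus all regimes
in the support of $\mu$ have rank $3$. Let $E_\ell$ be the projection in
$L^2(Y,\mu)$ onto the vectors fixed by multiplication with all
$\chi(\lambda\ell)$, $\lambda\in\R$. By the mean ergodic theorem, it is a
strong limit of convex combinations of the $\chi(\lambda\ell)$ with
$\lambda>0$. So it is a multiplication operator, and invariance under
isotropic dilations gives
\begin{equation}\label{eq:mix}
 \int f\,\chi(\ell)\,\dd\mu=\int f\,E_\ell\,\dd\mu .
\end{equation}
Let $\nu$ be the joint spectral measure of $C(\Xi)$ and the $E_\ell$ in the
constant vector $1$. It is an invariant measure on $\Xi\times\{0,1\}^\cL$. We
have $E_0=1$, $E_{\lambda\ell}\ge E_\ell$ and
$E_{\ell+\ell'}\ge E_\ell E_{\ell'}$, so $W$ is a subspace for each $(\xi,W)$
in its support. If $\ell\in\cL_\xi$, then $\ell$ is bounded near $\xi$. By
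Proposition~\ref{prop:phases}, $\ell\in\cL_{\xi'}$ for all $\xi'$ in a
neighbourhood of $\xi$. Hence $fE_\ell=f$ for all $f$ supported there, and
$\ell\in W$. So $\nu$ lives on $\mathcal Z$, and \eqref{eq:mix} says that
$\mu$ is the corresponding mixture.
\end{proof}

One might hope that the fluxes restore uniqueness, as they do in \cite{EHT}.
To decide this, let $\mathfrak C$ be the $C^*$-algebra of functions on $\R^3$
generated by the matrix elements of all $h_\gamma$ and their translates. The
edges parallel to the axes generate its subalgebra $C_{\mathrm{AP}}(\R^3)$ of
almost periodic functions. The homomorphisms below are Bianchi~I analogues of
Engle's projection \cite{En}.

\begin{Theorem}\label{thm:nonunique}
There are $*$-homomorphisms $\pi_j:\mathfrak C\to C_{\mathrm{AP}}(\R^3)$,
$j=1,2,\dots$, with pairwise different kernels, that restrict to the identity
on $C_{\mathrm{AP}}(\R^3)$ and commute with all translations and dilations.

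Consequently, the standard representation on $L^2(\rb^3)$ extends to the
holonomies along all analytic edges in infinitely many inequivalent ways, with
the same fluxes, the same action of the dilations and the same invariant
vacuum.
\end{Theorem}
\begin{proof}\leavevmode
\begin{itemize}
\item
Choose a regime $\xi$ of rank $3$ with positive signs and with $w_1$ a
positive multiple of $(2j+1,2,1)$. Then $c_1\gg c_2\gg c_3\gg1$, and $c\to\xi$
implies $c+a\to\xi$, uniformly for bounded $a\in\R^3$. Since $\cK_\xi$
contains the trivial character, there is a net $c^\alpha\to\xi$ with
$\chi_{c^\alpha}\to1$.

\item
Let $\gamma$ be elementary, $i$ its first active index and
$\Delta_i:=\int u_i\,\dd t$. For $c\to\xi$ and $t>0$, we have
$n(t)\to(\sgn\Delta_i)\,\tau_i$. By dominated convergence,
$\partial L_\gamma/\partial c_i\to|\Delta_i|$, while the other two derivatives
tend to $0$. Therefore
\begin{equation}\label{eq:pi}
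 \lim_\alpha h_\gamma(c^\alpha+a)=\e^{-a_i\Delta_i\tau_i}R_\gamma(\xi).
\end{equation}
So $(\pi_jf)(a):=\lim_\alpha f(c^\alpha+a)$ defines a $*$-homomorphism into
the almost periodic functions, which commutes with translations. It commutes
with dilations by \eqref{eq:pi}, because
$h_\gamma(\lambda c)=h_{\lambda\gamma}(c)$ and
$R_{\lambda\gamma}(\xi)=R_\gamma(\lambda\xi)=R_\gamma(\xi)$. For edges
parallel to an axis we have $R_\gamma=1$, so $\pi_j$ is the identity on
$C_{\mathrm{AP}}(\R^3)$.

\item
Consider the edge $\gamma_k$ with $\dot\gamma_k=(t^k,1,0)$, $k\ge1$. Here,
$t_1=(c_2/c_1)^{1/k}$ and $\log c_1/\log c_2\to j+\frac12$. The field
$H_\infty$ has only one non-zero component, so the last factor in
\eqref{eq:ampl} is $1$. If $k<j$, then $t_*=c_1^{-1/(k+1)}\gg t_1$, and
$R_{\gamma_k}(\xi)=1$. If $k\ge j$, then $t_*=1/c_2\ll t_1$, and
$R_{\gamma_k}(\xi)$ conjugates $\tau_2$ into $\tau_1$. Thus $\pi_j$
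annihilates the entries of the commutator $[h_{\gamma_k},\tau_1]$ iff
$k<j$.\qedhere
\end{itemize}
\end{proof}

\section{Invariant Measures: Non-Diagonal Case}

Finally, let $\Xh$ be the closure of the set of all $A_\phi$ on $M=\R^3$. Now
every $S\in SL(3,\R)$ is a volume-preserving residual diffeomorphism. It acts
by $(SA)(\gamma)=A(S\gamma)$, i.e., by $\phi\mapsto\phi S$.

For an edge, let $\Delta\gamma:=\gamma(1)-\gamma(0)$, and let $\bar\gamma$ be
its chord. For a linear form $f$, we call $\gamma$ \textbf{$f$-monotone} iff
$f(\dot\gamma)$ has no zeros. The first lemma follows the idea behind
Furstenberg's lemma on invariant measures on projective spaces \cite{Fu}:
most shears make such edges look straight.

\begin{Lemma}\label{lem:shear}
Let finitely many $f$-monotone edges and $\varepsilon>0$ be given. Then there
is a finite set $Z\subset SL(3,\R)$, such that for each $\phi\ne0$, all but a
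fraction $\varepsilon$ of the $S\in Z$ have the following property.

There is a unit vector $n_0$, such that for each of the given edges,
$\phi S\dot\gamma$ has no zeros, and its direction has variation at most
$\varepsilon$ and stays $\varepsilon$-close to $n_0$ or to $-n_0$.
\end{Lemma}
\begin{proof}
Choose $e$ with $f(e)=1$ and an orthonormal basis $e',e''$ of $\ker f$. Let
$Z$ consist of the shears $S_wv:=v+f(v)w$ with
$w=\frac4\delta(ie'+je'')$ and $1\le i,j\le k$, where $k\ge1/\varepsilon$.
Call $w$ good iff $\|\phi|_{\ker f}\|<\delta\,|\phi(e+w)|$.

If $\phi|_{\ker f}=0$, all $w$ are good. Otherwise, say,
$|\phi e'|\ge\|\phi|_{\ker f}\|/\sqrt2>0$. Two different bad points with the
same $j$ would satisfy
\[
 \tfrac4\delta|\phi e'|\le|\phi(w-w')|\le\tfrac2\delta\|\phi|_{\ker f}\|,
\]
which is impossible. So at most $k$ of the $k^2$ points are bad.

Write $\dot\gamma=f(\dot\gamma)(e+y)$ with $y(t)\in\ker f$. Then
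$\phi S_w\dot\gamma=f(\dot\gamma)\bigl(\phi(e+w)+\phi y\bigr)$. For good $w$,
let $n_0$ be the direction of $\phi(e+w)$. The direction of
$\phi S_w\dot\gamma$ is then $\pm n_0+O(\delta)$ in $C^1$, uniformly in $\phi$
and $w$. It remains to choose $\delta$ small.
\end{proof}

\begin{Lemma}\label{lem:abelian}
Let $A\in\Xh$ have pairwise commuting values. Then there is a linear map
$\omega:\R^3\to\mathfrak{su}(2)$, $\omega\ne0$, such that
\[
 \|A(\gamma)-A(\bar\gamma)\|\le
 \tfrac12\Var\frac{\omega\dot\gamma}{|\omega\dot\gamma|}
\]
whenever $\omega\dot\gamma$ stays strictly on one side of a plane through $0$.
\end{Lemma}
\begin{proof}
Choose a net of $\phi$ with $A_\phi\to A$; we pass to subnets freely. If it
has a bounded subnet, then $A=A_\phi$ is classical. Commutativity for straight
edges forces $\phi$ to have rank at most one, so $A(\gamma)=A(\bar\gamma)$ for
all edges. We may thus assume $\|\phi\|\to\infty$ and
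$\phi/\|\phi\|\to\omega$.
\begin{itemize}
\item
Call $\gamma$ regular iff $\omega\dot\gamma$ has no zeros. The edges in the
assertion and their chords are regular. For regular $\gamma$,
Lemma~\ref{lem:adia} gives
\[
 A(\gamma)=E(\gamma)P_\gamma,\qquad
 E(\gamma)=\lim\e^{-L_\gamma(\phi)\,n_\gamma}.
\]
Here, $L_\gamma(\phi)=\int|\phi\dot\gamma|$, and $n_\gamma$ and $P_\gamma$ are
the final direction and the geometric transport for $\omega\dot\gamma$. We
have $E(2\gamma)=E(\gamma)^2$ and $P_{2\gamma}=P_\gamma$. Hence
$E(\gamma)=A(2\gamma)A(\gamma)^{-1}$ commutes with all values of $A$. If
$E(\gamma)=1$ for all regular edges, \eqref{eq:P} gives the assertion.

Otherwise, $E(\gamma_0)\ne1$ for some $\gamma_0$, whence
$E(\gamma_0/2)\ne\pm1$. Then all values of $A$ commute with
$n_0:=n_{\gamma_0}$.

\item
Suppose that some $\omega v$ is not a multiple of $n_0$. Then the parabola
with $\dot\gamma=\dot\gamma_0(1)+tv$ is regular, and $A(\gamma)$ conjugates
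$n_0$ into $n_\gamma\ne n_0$. This is a contradiction. So $\omega v=f(v)n_0$
for some linear form $f$.

\item
Number the standard basis such that $|\phi e_1|$ is maximal. Let $b$ be the
larger of the distances of $\phi e_2$ and $\phi e_3$ from the line
$\R\phi e_1$, say that of $\phi e_2$. We claim that $b^2/|\phi e_1|\to0$.

Otherwise, $b^2/|\phi e_1|\ge\kappa>0$ on a subnet. For the parabola with
$\dot\gamma=\lambda(e_2+te_1)$, $|t|\le2$, we have
\[
 \frac{|\dot n|}{|H|}\le\frac{|\dot H|}{|H|^2}
 \le\frac{\lambda|\phi e_1|}{(\lambda b)^2}\le\frac1{\lambda\kappa}.
\]
The constant in Lemma~\ref{lem:adia} does not depend on $\lambda>0$, since
$\lambda$ can be absorbed into $\phi$. As $|f(e_2)|\le|f(e_1)|$, the
directions at the two end points tend to $\pm n_0$ with opposite signs. Hence
$A(\gamma)n_0A(\gamma)^{-1}=-n_0+O(1/\lambda)$, a contradiction for large
$\lambda$.

\item
Let $n_1$ be the direction of $\phi e_1$, and let $\gamma$ be regular. The
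component of $\phi\dot\gamma$ along $n_1$ has constant sign and is of exact
order $|\phi e_1|$, while the orthogonal one is $O(b)$. Therefore
\[
 L_\gamma(\phi)=|\langle n_1,\phi\Delta\gamma\rangle|+O(b^2/|\phi e_1|).
\]
The same holds for $\bar\gamma$. Since $n_\gamma=n_{\bar\gamma}$ and
$P_\gamma=1$, we get $A(\gamma)=A(\bar\gamma)$.\qedhere
\end{itemize}
\end{proof}

Regard $\rb^3$ as the group of all characters of $\R^3$. For a unit vector $n$
and $\beta\in\rb^3$, let
\[
 A^{n,\beta}(\gamma):=[\beta(\Delta\gamma)]_n .
\]
These flat abelian connections are limits of $A_\phi$ with $\phi$ of rank at
most one. So they lie in $\Xh$.

\begin{Theorem}\label{thm:flat}
A measure on $\Xh$ is $SL(3,\R)$-invariant iff it is a convex combination of
the Dirac measure at the trivial connection and the image of
$\nu\otimes\mu_{\mathrm{Haar}}$ under $(n,\beta)\mapsto A^{n,\beta}$, for some
measure $\nu$ on $S^2$.

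In particular, on the support of an invariant measure, every closed path has
trivial holonomy.
\end{Theorem}
\begin{proof}
The measures listed are invariant. Conversely, let $\mu$ be invariant.
\begin{itemize}
\item
Let $\gamma,\gamma'$ be $f$-monotone, and take $Z$ from Lemma~\ref{lem:shear}.
For non-exceptional $S$, Lemma~\ref{lem:adia} and \eqref{eq:P} show that
$A_\phi(S\gamma)$ and $A_\phi(S\gamma')$ are $2\varepsilon$-close to the
abelian group $\e^{\R n_0}$. Thus
\[
 \frac1{\#Z}\sum_{S\in Z}\bigl\|[A(S\gamma),A(S\gamma')]\bigr\|
 \le10\varepsilon
\]
for all $A=A_\phi$, and by continuity for all $A\in\Xh$. Integrating and
letting $\varepsilon\to0$, we see that $[A(\gamma),A(\gamma')]=0$ on the
support of $\mu$.

Any two edges can be subdivided such that each piece of the first and each
piece of the second are monotone for a common $f$. Indeed, for unit vectors
$v,v'$, one of the vectors $v\pm v'$ has scalar product of modulus at least
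$1$ with both of them. So each $A$ in the support has pairwise commuting
values.

\item
Let $\gamma$ be $f$-monotone and $\varepsilon<1$. For $A$ in the support,
apply Lemma~\ref{lem:shear} to the map $\omega$ from Lemma~\ref{lem:abelian}.
This gives
\[
 \frac1{\#Z}\sum_{S\in Z}\|A(S\gamma)-A(S\bar\gamma)\|\le3\varepsilon
\]
with $Z$ independent of $A$. As before, $A(\gamma)=A(\bar\gamma)$ on the
support.

\item
All elements of $\Xh$ are invariant under translations of $M$. So the parallel
transport along a segment is a function $\varrho(v)$ of its displacement $v$,
and $\varrho$ is a homomorphism on each line through $0$. For linearly
independent $v,w$, the parabola $tv+\frac12t(t-1)(w-v)$, $0\le t\le2$, passes
through $0$, $v$ and $v+w$. It is $f$-monotone if $f(v)=f(w)=1$. For $A$ in
the support, we conclude that $\varrho(v+w)=\varrho(w)\varrho(v)$. Since every
edge is a product of monotone ones, $A(\gamma)=\varrho(\Delta\gamma)$ for all
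paths. Abelian subgroups of $SU(2)$ lie in maximal tori, whence
$A=A^{n,\beta}$ for some $n$ and $\beta$.

\item
After removing a possible atom at the trivial connection, we may assume
$\beta\ne1$. As $\R^3$ is divisible, $\beta$ then takes a value different from
$\pm1$. So $(n,\beta)$ is unique up to passing to $(-n,\bar\beta)$, and $\mu$
has a unique symmetric lift $\tilde\mu$, which is again invariant. For
continuous $\varphi\ge0$ on $S^2$, the function
$v\mapsto\int\varphi(n)\beta(v)\,\dd\tilde\mu$ is constant on
$\R^3\setminus\{0\}$ by transitivity of $SL(3,\R)$. The projection of
$\varphi\tilde\mu$ to $\rb^3$ is therefore a linear combination of the Haar
measure and the Dirac measure at $1$. The latter has been excluded, so
$\tilde\mu=\nu\otimes\mu_{\mathrm{Haar}}$.\qedhere
\end{itemize}
\end{proof}

Constant gauge transformations rotate $n$. Hence we have

\begin{Corollary}
There is exactly one measure on $\Xh$ that has no atoms and is invariant under
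$SL(3,\R)$ and under constant gauge transformations. It is carried by flat
abelian connections.
\end{Corollary}

\begin{Remark}
In standard Bianchi~I LQC, holonomies along different axes do not commute, and
rectangles have non-trivial holonomy. By Theorem~\ref{thm:flat}, no
$SL(3,\R)$-invariant state on the holonomy algebra of the homogeneous
connections has these properties. The selection of the standard kinematics in
\cite{AC,EHT} thus depends on two choices made beforehand: the diagonal gauge
is needed for existence, and the restriction of the edges for uniqueness.
Whether the Hamiltonian constraint prefers one of the extensions in
Theorem~\ref{thm:nonunique} is left open.
\end{Remark}

\appendix
\section*{Appendix}
\section{Basics on Definable Functions}\label{app}

\begin{Definition}
A subset of $\R^d$ is called (globally) \textbf{subanalytic} iff it can be
described by a first-order formula built from real constants, $+$, $\cdot$, $<$
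and the restrictions of real analytic functions to compact cubes. It is called
\textbf{definable} iff, in addition, the exponential function on all of $\R$
may be used. A function has either property iff its graph has.
\end{Definition}

These are the o-minimal structures $\R_{\mathrm{an}}$ and
$\R_{\mathrm{an,exp}}$. Note that $\e^{\I\theta}$ is definable whenever
$\theta$ is definable and bounded. The facts (T1) and (T2) hold in both
structures and can be found in \cite{DM}. Functions with smaller domain are
extended by zero.

\begin{itemize}
\item[(T1)]
Whatever is described by a first-order formula in terms of definable objects
is definable. Examples are inverses, derivatives and one-sided limits. A
definable family of non-empty sets has a definable choice function.

\item[(T2)]
For finitely many definable functions $f:\R^d\times(0,1)\to\R$ there are
definable break points $0=a_0(c)\le\dots\le a_m(c)=1$, with $m$ independent of
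$c$, such that each $f(c,\cdot)$ is $C^2$ and monotone on each interval
$(a_{i-1}(c),a_i(c))$. By a change of variable, the same holds for unbounded
intervals.

\item[(T3)]
Consequently, for each definable scalar- or matrix-valued $f$ there is a
constant $C$, such that the total variation satisfies
\[
 \Var_Jf(c,\cdot)\le C\sup_J\|f(c,\cdot)\|
\]
for all $c$ and all intervals $J$.

\item[(T4)]
Let $f:\R^d\times\R\to\R$ be subanalytic with $f(c,\cdot)$ integrable for all
$c$. Then $c\mapsto\int f(c,t)\,\dd t$ is a polynomial in subanalytic
functions and logarithms of positive subanalytic functions \cite{CLR,CM}. In
particular, it is definable.
\end{itemize}

\end{document}
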